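# The $Q$-curvature flow on complete manifolds of finite total curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A basic question about a curvature flow is whether it can be run on a complete noncompact manifold. For the Ricci flow on surfaces this is well understood. L.-F. Wu [21] and P. Daskalopoulos and M. del Pino [10] treated the plane, and J. Isenberg, R. Mazzeo and N. Šešum [16] treated surfaces with conical ends. G. Giesen and P. Topping [11] allowed arbitrary initial metrics, and P. Topping and H. Yin [19] allowed measures as initial data. These results depend on the maximum principle.

In even dimensions $n=2m\ge4$, the Gauss curvature is replaced by Branson's $Q$-curvature, and the Laplacian by the operator $P=(-\Delta)^m+\cdots$ of Graham, Jenne, Mason and Sparling [13]. For $g=e^{2w}g_0$ one has $P=e^{-nw}P_0$ and $Q=e^{-nw}(Q_0+P_0w)$. The corresponding flow is
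$$\frac{\partial}{\partial t}g=-2Q\,g. \tag{1.1}$$
It has order $n$ and obeys no maximum principle.

On closed manifolds, S. Brendle [4] proved global existence and convergence for the normalized flow. He assumed that $P$ is nonnegative, that its kernel consists of the constants, and that $\int Q\,dV$ is smaller than on the sphere. See [2], [17] for further results, and [12] for recent work on a related nonlocal flow. To our knowledge, global existence for large data has not been established on any noncompact manifold of dimension $n\ge4$, not even on $\mathbf R^n$.

We study this problem for metrics with $\int|Q|\,dV<\infty$. By a theorem of A. Huber [15], a complete surface of finite total curvature is conformal to a punctured closed surface. S.-Y. A. Chang, J. Qing and P. Yang [9] proved a four-dimensional version under additional hypotheses. We therefore work on a connected open subset $\Omega\ne X$ of a closed connected manifold $(X,h)$.

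We call a metric $g_0=\rho^{-2}h$ on $\Omega$ *regular* if it is complete and
$$|\nabla_h^k\log\rho|_h\le C_k\,\rho^{-k}\qquad\text{for all }k\ge1.$$
The case $k=1$ and completeness give $\rho\le C\operatorname{dist}_h(\cdot,X\setminus\Omega)$. Dilating $h$-normal coordinates at $x$ by $1/\rho(x)$ then shows that $g_0$ has *bounded geometry*. This means that the injectivity radius is positive, and that the curvature and each of its covariant derivatives are bounded.

**Theorem 1.1.** *Assume that $P_h$ is nonnegative and that its kernel consists of the constants. Let $g_0$ be a regular metric on $\Omega$ with $\int_\Omega|Q_0|\,dV_0<\infty$. Then (1.1) has a solution $g(t)=e^{2w}g_0$, $0\le t<\infty$, with $g(0)=g_0$, such that $w$ and all its $g_0$-derivatives are bounded on finite time intervals. The solution is unique in this class.*

There is no restriction on the size of the total curvature. For $n=4$, the hypothesis on $P_h$ holds if the Yamabe constant and the total $Q$-curvature of $X$ are nonnegative, by a theorem of M. Gursky [14].

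The theorem applies if $\Omega$ is the complement of finitely many points $p_i$ and $\rho=\operatorname{dist}_h(\cdot,p_i)^{\beta_i}$ near $p_i$, with $\beta_i\ge1$. This covers cylindrical, conical and asymptotically Euclidean ends. The integrability of $Q_0$ cannot simply be omitted: the hyperbolic metric $g_H$ on a hemisphere of $S^4$ is regular, and it evolves by $g(t)=(1-24t)^{1/2}g_H$.

On $\mathbf R^n$ we can dispense with bounded geometry and determine the behavior for large time. Let $\nu$ be a finite signed measure, let $c\in\mathbf R$, and put
$$w_0(x)=c+\int_{\mathbf R^n}\log\frac{1+|y|}{|x-y|}\,d\nu(y),\qquad \alpha=\nu(\mathbf R^n). \tag{1.2}$$
The metric $e^{2w_0}|dx|^2$ is called *normal*. Its curvature measure $Q\,dV$ equals $\frac12(n-1)!\,|S^n|\,\nu$. Chang, Qing and Yang [8] showed that a complete conformal metric on $\mathbf R^4$ with integrable $Q$-curvature is normal if its scalar curvature is nonnegative near infinity. They also showed that then $\alpha\le1$, and that $1-\alpha$ is the asymptotic isoperimetric ratio.

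We assume
$$\alpha<1\qquad\text{and}\qquad\nu(\{x\})<1\quad\text{for all }x. \tag{1.3}$$
The second condition is automatic for smooth metrics. Let $\mu=e^{nw_0}dx$, and define $r=r(x,t)$ by $\mu(B(x,r))=t$, where $B(x,r)$ is the Euclidean ball.

**Theorem 1.2.** *If (1.3) holds, then there is exactly one smooth solution $g(t)=e^{2w}|dx|^2$ of (1.1) on $\mathbf R^n\times(0,\infty)$ such that $e^{nw}dx\to\mu$ in the sense of distributions as $t\to0$, and*
$$\Big|w-\log\frac{t^{1/n}}{r}\Big|\le C_0,\qquad|\nabla^kw|\le C_k\,r^{-k}\quad(k\ge1) \tag{1.4}$$
*for some constants $C_k$. In particular, the metrics $t^{-2/n}g(t)$ are complete and have bounded geometry, uniformly for $0<t<\infty$.*

Let $g_\alpha(t)$ be the solution which starts from the cone $|x|^{-2\alpha}|dx|^2$, and let $\delta_\lambda(x)=\lambda x$.

**Theorem 1.3.** *For each $\alpha<1$, the solution $g_\alpha$ is a rotationally symmetric expanding soliton. It is flat only for $\alpha=0$. For every solution in Theorem 1.2 there are numbers $\lambda(t)\to\infty$ such that*
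$$t^{-2/n}\,\delta_{\lambda(t)}^*\,g(t)\to g_\alpha(1)\qquad\text{as }t\to\infty,$$
*smoothly on compact subsets of $\mathbf R^n$.*

Thus the limit depends only on the total curvature of the initial metric. We do not determine the asymptotic behavior for $\alpha=1$, or for the general manifolds in Theorem 1.1.

Both existence theorems use the following criterion.

**Proposition 1.4.** *Let $(N,g_*)$ be complete with bounded geometry, and let $H^\infty$ be the intersection of the Sobolev spaces $H^k(N,g_*)$. Let $r_0>0$ be small in terms of the geometry of $g_*$. Suppose that $g=e^{2v/n}g_*$ solves (1.1), with $v\in C^\infty([t_0,t_1];H^\infty)$, and that*
$$\|v(t)\|_{H^m(B)}\le K,\qquad\int_{t_0}^{t_1}\!\!\int_NQ^2\,dV\,dt\le K$$
*for all $t$ and all balls $B$ of radius $r_0$. Then $|\nabla_*^kv|\le C$ for all $k\ge0$, $\tau>0$ and $t_0+\tau\le t\le t_1$. The constant depends only on $k,K,\tau,r_0$ and the bounds for the geometry of $g_*$.*

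As in [4], we first bound the conformal factor in $H^{n/2}$, and then use the space-time integral of $Q^2$ in Gronwall's inequality. On a closed manifold, the mean of the conformal factor is controlled through the total volume. Here the volume is infinite, and we must exclude that it drains out of a large region. For this we use the relative entropy of the volume form.

Section 2 contains the evolution equations. Theorem 1.1 is reduced to Proposition 1.4 in Section 3, and the proposition is proved in Section 4. Sections 5–7 give the proof of Theorem 1.2, and Section 8 that of Theorem 1.3.

## 2. The evolution equations for the entropy and the energy

Let $g_*$ be complete with bounded geometry. We write $g=e^{2v/n}g_*$, $F=nQ_*$ and $q=\partial_tv=-nQ$. Then (1.1) becomes
$$e^v\,\frac{\partial v}{\partial t}=-P_*v-F. \tag{2.1}$$
The coefficients of $P_*$ and the function $F$ are bounded with all derivatives.

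Suppose that $F$ and the initial value of $v$ lie in $H^\infty$. Linear parabolic theory on manifolds of bounded geometry [1] and the contraction principle give a solution $v\in C^\infty([0,T);H^\infty)$ on a maximal interval.

If $T<\infty$, then some $C^k$ norm of $v$ is unbounded. Otherwise (2.1) is a linear equation whose coefficients are bounded with all derivatives. The energy estimates for this equation bound every $H^k$ norm, so the solution continues. The difference of two solutions with bounded derivatives also satisfies a linear parabolic equation with bounded coefficients. This gives the uniqueness in Theorem 1.1.

Let $\Phi(s)=(s-1)e^s+1\ge0$, and put
$$S=\int\Phi(v)\,dV_*,\qquad W=\int v\,P_*v\,dV_*,\qquad E=\frac12W+\int Fv\,dV_*,$$
$$Y=\int e^vq^2\,dV_*=n^2\int Q^2\,dV.$$
Since $\Phi'(s)=se^s$ and $P_*$ is self-adjoint,
$$\frac{dS}{dt}=-W-\int Fv\,dV_*,\qquad\frac{dE}{dt}=-Y. \tag{2.2}$$
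The time derivative of (2.1) reads $e^v(\partial_tq+q^2)=-P_*q$. Hence
$$\frac{dY}{dt}=-2\int q\,P_*q\,dV_*-\int e^vq^3\,dV_*. \tag{2.3}$$

We use Trudinger's inequality in the following form [18]. On a Euclidean unit ball or on a closed manifold,
$$\int\exp\bigg(\frac{c\,f^2}{\|f\|_{H^m}^2}\bigg)\le C. \tag{2.4}$$
It holds with uniform constants on the $g_*$-balls of radius $r_0$. We write $f_B$ for the mean of $f$ over $B$.

## 3. Boundedness of $v$ in $H^{n/2}$ on finite time intervals

We work under the hypotheses of Theorem 1.1, with $g_*=g_0$ and $v(0)=0$. In this section, $B,B',B_i$ are $g_0$-balls of radius $r_0$, and the $B_i$ cover $\Omega$ with bounded overlap.

Interpolation between $L^1(B)$ and $C^l(B)$, with $l$ large, gives
$$\|F\|_{C^k(B)}\le C_k\,\|F\|_{L^1(B)}^{1-1/n}.$$
Since $F$ is integrable,
$$\sum_i\|F\|_{C^k(B_i)}^{n/(n-1)}<\infty. \tag{3.1}$$
In particular $F\in H^\infty$, so Section 2 applies.

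We claim that $W\ge0$ and
$$\|\nabla v\|_{L^n(\Omega)}+\|v-v_B\|_{H^m(B)}\le C\,W^{1/2}, \tag{3.2}$$
$$|v_B-v_{B'}|\le C\,\ell^{1/2}\,W^{1/2}. \tag{3.3}$$
Here $\ell\ge1$ is any upper bound for the distance between the centers of $B$ and $B'$.

By density it suffices to prove this for $v\in C_c^\infty(\Omega)$. By conformal invariance, $W=\int_Xv\,P_hv\,dV_h$. The hypothesis on $P_h$ shows that $W$ controls the square of the $H^m(X)$ norm of $v$ modulo constants. The Sobolev inequality therefore gives
$$\|\nabla_h^jv\|_{L^{n/j}(X,h)}\le C\,W^{1/2},\qquad1\le j\le m. \tag{3.4}$$
The left-hand side is the norm of $\rho^j|\nabla_h^jv|_h$ in $L^{n/j}(dV_0)$. Moreover,
$$|\nabla_0^kv|_{g_0}\le C\sum_{j=1}^k\rho^j\,|\nabla_h^jv|_h.$$
Hence (3.2) follows from the inequalities of Hölder and Poincaré.

To prove (3.3), let $x$ be the center of $B$. The function $\log\rho$ is Lipschitz with respect to $g_0$. So $B$ and $B'$ lie in an $h$-ball $\hat B$ of radius $R=e^{C\ell}\rho(x)$, and on both of them $\rho\ge e^{-2C\ell}R$.

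The norms in (3.4) are invariant under scaling. We apply (2.4) on the rescaled ball $\hat B$, or on $X$ if $R$ exceeds a fixed small radius. For a suitable $a\in\mathbf R$ this gives
$$\int_{\hat B}\exp\Big(\frac{c\,(v-a)^2}{W}\Big)\,dV_h\le C\,R^n.$$
The mean of this integrand over $B$ with respect to $dV_0$ is thus at most $e^{C\ell}$. Jensen's inequality yields $(v_B-a)^2\le C\ell\,W$. The same holds for $B'$, and (3.3) follows.

Next we bound the means $v_B$. Since $\Phi(s)\ge1-2/e$ for $|s|\ge1$, the set $\{|v|\ge1\}$ has volume at most $CS$. The manifold $(\Omega,g_0)$ is complete and noncompact, so a geodesic ray issues from the center of $B$. We place disjoint balls of radius $r_0$ along it, with spacing $2r_0$. Their volumes are bounded from below.

Among the first $C(1+S)$ of these balls there is therefore one, say $B'$, such that $|v|\le1$ on at least half of $B'$. By (3.2), $|v_{B'}|\le1+CW^{1/2}$. By (3.3),
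$$|v_B|\le C\,(1+S)^{1/2}\,(1+W)^{1/2}. \tag{3.5}$$

Using (3.1), (3.2) and (3.5), we obtain
$$\begin{aligned}\Big|\int Fv\,dV_0\Big|&\le\sum_i\|F\|_{L^1(B_i)}\,|v_{B_i}|+C\sum_i\|F\|_{L^\infty(B_i)}\,\|\nabla v\|_{L^n(B_i)}\\&\le\frac14W+C\,(1+S).\end{aligned}$$
The first identity in (2.2) now gives $\frac{dS}{dt}\le C(1+S)$, so $1+S\le e^{Ct}$. The second gives
$$\frac14W(t)+\int_0^tY\,ds\le C\,e^{Ct}.$$

By (3.2) and (3.5), the hypotheses of Proposition 1.4 hold on every finite time interval. The proposition and the continuation criterion of Section 2 then imply Theorem 1.1.

## 4. Boundedness of $v$ in $C^k$

In this section we prove Proposition 1.4. Cover $N$ by balls $B_i$ of radius $r_0$ with bounded overlap, and put
$$Y_i=\int_{B_i}e^vq^2\,dV_*,\qquad Z_i=\|q\|_{H^m(B_i)}^2.$$
By (2.4), the functions $e^v$ and $e^{-v}$ are bounded in $L^p(B_i)$ for each $p<\infty$. Hence $\|q\|_{L^1(B_i)}^2\le CY_i$. Interpolation gives, for every $\eta>0$,
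$$\|q\|_{L^2(B_i)}^2\le\eta Z_i+C_\eta Y_i.$$
Together with Gårding's inequality, this yields
$$\int q\,P_*q\,dV_*\ge c\sum_iZ_i-CY. \tag{4.1}$$

We estimate the cubic term in (2.3) with a logarithmic loss, in the spirit of H. Brezis and T. Gallouet [6]. We may assume $Y_i>0$. Let $d\pi=Y_i^{-1}e^vq^2\,dV_*$, which is a probability measure on $B_i$. By Jensen's inequality, Hölder's inequality and (2.4),
$$\begin{aligned}\frac{c}{2Z_i}\int q^2\,d\pi&\le\log\Big(\frac1{Y_i}\,\|e^v\|_{L^4(B_i)}\,\|q\|_{L^8(B_i)}^2\,\big\|e^{cq^2/(2Z_i)}\big\|_{L^2(B_i)}\Big)\\&\le\log\frac{CZ_i}{Y_i}.\end{aligned}$$
Put $s=Z_i/Y_i$. After enlarging $C$ we have $Cs\ge e$, and
$$\int_{B_i}e^v|q|^3\,dV_*=Y_i\int|q|\,d\pi\le C\,Y_i^{3/2}\,\big(s\log(Cs)\big)^{1/2}.$$

Let $s_0=C_\eta\,(e+Y_i)\log(e+Y_i)$, with $C_\eta$ large. For $s\ge s_0$ the right-hand side is at most $\eta Y_is$. For $s\le s_0$ it is at most $\eta Y_is_0$, because it increases with $s$. Therefore
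$$\int_{B_i}e^v|q|^3\,dV_*\le\eta Z_i+C_\eta\,Y_i\,(e+Y)\log(e+Y).$$
We sum over $i$, choose $\eta$ small, and use (2.3) and (4.1). This gives
$$\frac{d}{dt}\log\log(e+Y)\le C\,Y.$$

The time integral of $Y$ is at most $n^2K$. In particular $Y\le2n^2K/\tau$ at some time in $[t_0,t_0+\tau/2]$. We conclude that
$$Y(t)\le C\qquad\text{for }t_0+\tau/2\le t\le t_1.$$

For these times, (2.1) implies on each ball $B$ of radius $r_0$ that
$$\|P_*v\|_{L^{3/2}(B)}\le\|e^{v/2}\|_{L^6(B)}\,Y^{1/2}+C\le C.$$
Interior elliptic estimates and the embedding $W^{n,3/2}\subset C^{0,1/2}$ bound $v$ in $C^{0,1/2}(N)$. Then $\partial_tv$ is bounded in $L^2$. Averaging over a ball of radius $\varepsilon\le r_0$ gives
$$|v(x,t)-v(x,t')|\le C\,\varepsilon^{1/2}+C\,\varepsilon^{-n/2}\,|t-t'|.$$
So $v$ is uniformly Hölder continuous in space and time.

Repeated use of the interior Schauder estimates for $\partial_tv+e^{-v}P_*v=-e^{-v}F$ now bounds all derivatives of $v$ for $t\ge t_0+\tau$. This proves Proposition 1.4, and with it Theorem 1.1.

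## 5. The volume form of a normal metric

From now on we work on $\mathbf R^n$, and balls, means and derivatives are Euclidean. With $u=nw$ and $L=(-\Delta)^m$, the flow reads
$$\frac{\partial}{\partial t}e^u=-Lu. \tag{5.1}$$
This equation and the estimates (1.4) are invariant under
$$u(x,t)\mapsto u(\lambda x,\tau t)+n\log\lambda-\log\tau. \tag{5.2}$$

Let $u_0=nw_0$, and let $\|\nu\|$ be the total variation of $\nu$. On a ball $B$ of radius $s$ we have $\int_B|\nabla u_0|\le C\|\nu\|\,s^{n-1}$. So the mean oscillation of $u_0$ on any ball is at most $C\|\nu\|$. Define
$$[f]_p=\sup_B\frac1{|B|}\int_Be^{p(f-f_B)}\,dx.$$

We claim that (1.3) implies $[u_0]_p<\infty$ for some $p>1$. This says that $e^{u_0}$ is an $A_\infty$ weight, a property known for smooth metrics from the work of M. Bonk, J. Heinonen and E. Saksman [3] and Y. Wang [20]. We include a proof, since we need the bound to survive approximation. It uses the method of H. Brezis and F. Merle [7].

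Let $U$ be $n$ times the potential (1.2) of a finite signed measure $\sigma$. Let $B$ have radius $s$, let $\gamma>0$, and suppose that $\gamma\,\sigma^+(2B)\le\beta<1$. Then
$$\frac1{|B|}\int_Be^{\gamma(U-U_B)}\,dx\le C(n,\beta,\gamma\|\sigma\|). \tag{5.3}$$
Indeed, the part of $\sigma$ outside $2B$ contributes a function whose oscillation on $B$ is at most $C\|\sigma\|$. For $y\in2B$ we may use the kernel $\log(3s/|x-y|)$, which is nonnegative on $B$ and has bounded mean. We may thus discard $\sigma^-$. By Jensen's inequality, the exponential of the remaining term is at most an average over $y$ of $(3s/|x-y|)^{n\beta}$. This proves (5.3).

Choose $\beta\in(0,1)$ larger than $\alpha$ and than all atoms of $\nu$. Choose $p>1$ with $p^2\beta<1$, and let $p'=p/(p-1)$. Take $R$ so large that
$$\alpha_R:=\nu(B(0,R))<\beta,\qquad pp'\,|\nu|\big(\mathbf R^n\setminus B(0,R)\big)\le\tfrac12.$$
Write $u_0=U_1+U_2$, according to the parts of $\nu$ inside and outside $B(0,R)$. By (5.3), $[U_2]_{pp'}\le C$.

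For $U_1$ we take $\gamma=p^2$. By compactness there is $s_1>0$ such that (5.3) applies to all balls of radius at most $s_1$. In particular $e^{p^2U_1}$ is locally integrable. Outside $B(0,2R)$ we have
$$U_1=-n\alpha_R\log(1+|x|)+O(1).$$
Since $p^2\alpha_R<1$, this gives the required bound on balls which avoid $B(0,2R)$. On a ball of radius $s\ge s_1$ which meets $B(0,2R)$, the mean of $e^{p^2U_1}$ is at most $C(1+s)^{-np^2\alpha_R}$, and the mean of $U_1$ is $-n\alpha_R\log(1+s)+O(1)$. Hence $[U_1]_{p^2}<\infty$. Hölder's inequality now gives $[u_0]_p<\infty$.

It follows that $\mu(B)$ is comparable to $|B|\exp((u_0)_B)$. By the bound on the mean oscillation, $\mu(2B)\le C\mu(B)$. Iterating this gives the lower bound in
$$\frac1C\Big(\frac s{s'}\Big)^d\le\frac{\mu(B(x,s))}{\mu(B(x,s'))}\le C\Big(\frac s{s'}\Big)^{n/p'},\qquad0<s\le s'. \tag{5.4}$$
The upper bound follows from Hölder's inequality. Here $C$ and $d$ depend only on $n$, $p$, and bounds for $[u_0]_p$ and $\|\nu\|$.

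In particular $r(x,t)$ is defined for all $t>0$. It is $1$-Lipschitz in $x$, because $B(x,r)\subset B(y,r+|x-y|)$. Hence, for fixed $t$, we can cover $\mathbf R^n$ by balls $B(x_i,r(x_i,t)/8)$ whose fourfold enlargements have bounded overlap.

Finally, we approximate $u_0$. Restrict $\nu$ to $B(0,j)$ and mollify the resulting potential at scale $1/j$. For large $j$ this gives functions $u_{0,j}$ of the same form, whose measures $\nu_j$ have densities in $C_c^\infty$ and satisfy $\nu_j(\mathbf R^n)<1$ and $\|\nu_j\|\le\|\nu\|$.

The numbers $[u_{0,j}]_p$ are bounded. The restriction affects only $U_2$, for which the bound is uniform. The mollification is harmless on balls of radius at least $1/j$, by Jensen's inequality and the bound on the mean oscillation. On smaller balls we use $|\nabla u_{0,j}|\le Cj$.

Thus $u_{0,j}\to u_0$ in $L^1_{\rm loc}$, and $e^{u_{0,j}}$ is bounded in $L^p_{\rm loc}$. Consequently $e^{u_{0,j}}\to e^{u_0}$ in $L^1_{\rm loc}$.

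## 6. Scale invariant bounds on $\mathbf R^n$

In this section we assume that $\nu$ has a density in $C_c^\infty$, that $\alpha<1$, and that $\|\nu\|+[u_0]_p\le\Lambda$.

In the coordinate $z=x/|x|^2$ near infinity, the initial metric is $|z|^{-2(2-\alpha)}$ times a smooth metric. It is therefore regular on the punctured sphere, and Theorem 1.1 provides a global solution $u$. We claim that (1.4) holds with constants depending only on $n,p,\Lambda$. By (5.2), it suffices to prove this at $t=1$.

Let $M\ge1$ be a large number. Until $M$ is fixed, all constants are independent of it. Put
$$\rho(x)=r(x,M),\qquad B_x=B(x,\rho(x)/8),\qquad a_x=|\nu|(4B_x).$$
For a cover by balls $B_{x_i}$ as in Section 5, we have $\sum_ia_{x_i}\le C$.

In the first step, we construct a reference metric by smoothing $u_0$ at scale $\rho$. Let $0\le\zeta\le1$ be a smooth function which equals $1$ near $0$ and is supported in $B(0,1/8)$. Define
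$$v_0(x)=n\int\zeta\Big(\frac{x-y}{\rho(y)}\Big)\log\frac{\rho(y)}{|x-y|}\,d\nu(y),\qquad u_*=u_0-v_0.$$

Up to a term independent of $x$, the kernel of $u_*$ is
$$n\Big(1-\zeta\Big(\frac{x-y}{\rho(y)}\Big)\Big)\log\frac{\rho(y)}{|x-y|}.$$
Its $x$-derivatives of order $k\ge1$ are bounded by $C(\rho(y)+|x-y|)^{-k}\le C\rho(x)^{-k}$. It is annihilated by $L$ where $|x-y|>\rho(y)/8$.

If $x'\in B_x$ and $|x'-y|\le\rho(y)/8$, then $y\in4B_x$, and $\rho(y)$ is comparable to $\rho(x)$. We therefore have, on $B_x$,
$$|\nabla^ku_*|\le C_k\,\rho^{-k}\quad(k\ge1),\qquad|Lu_*|\le C\,a_x\,\rho^{-n}. \tag{6.1}$$
By Minkowski's inequality,
$$\Big(\frac1{|B_x|}\int_{B_x}|v_0|^s\Big)^{1/s}\le C_s\,a_x\qquad\text{for }1\le s<\infty.$$
Since $\mu(B_x)$ is comparable to $M$, the mean of $u_0$ on $B_x$ is $\log(M\rho(x)^{-n})+O(1)$. Hence
$$\big|u_*-\log(M\rho^{-n})\big|\le C. \tag{6.2}$$

Let $g_*=e^{2u_*/n}|dx|^2$ and $v=u-u_*$. The metric $g_*$ agrees with the initial metric outside a compact set. So $v\in C^\infty([0,\infty);H^\infty)$, and Section 2 applies with
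$$W=\int|\nabla^mv|^2\,dx,\qquad F\,dV_*=Lu_*\,dx.$$
We have $\Phi(s)\le s^2(1+e^s)$, and the mean of $e^{pv_0}$ on $B_x$ is bounded. By Hölder's inequality,
$$S(0)\le CM\sum_ia_{x_i}^2\le S_0M,$$
where $S_0$ depends only on $n,p,\Lambda$.

In the second step, we show that no ball $B_x$ loses most of its volume before time $1$. Let $[0,T_1]\subset[0,1]$ be the largest interval on which
$$S(t)\le(S_0+1)M,\qquad\int_0^tW\,ds\le2(S_0+1)M. \tag{6.3}$$
Let $\varphi$ be a standard cutoff function supported in $B_x$ and equal to $1$ on $\frac12B_x$. As $n=2m$, the norm $\|\nabla^m\varphi\|_{L^2}$ is independent of the radius. So (5.1) and (6.1) give
$$\Big|\frac d{dt}\int\varphi\,e^u\,dx\Big|\le C\,(1+W^{1/2}).$$
If $M$ is large, it follows that
$$\int_{B_x}e^u\,dx\ge\mu(\tfrac12B_x)-C\sqrt M\ge cM\qquad\text{for }0\le t\le T_1.$$

Rescale $B_x$ to the unit ball $B$, and denote the $H^m$ norm of the rescaled function by $\|v\|_x$. By (6.2) and (6.3),
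$$\int_Be^v\ge c,\qquad\int_B\Phi(v)\le C.$$
For a large constant $b$, the set $\{|v|>b\}$ contributes at most $C/(b-1)+Ce^{-b}\le c/2$ to the first integral. So the set $G=\{|v|\le b\}$ has measure at least $ce^{-b}/2$.

By Poincaré's inequality, there is a polynomial $f$ of degree less than $m$ with $\|v-f\|_{H^m(B)}\le CW^{1/2}$. For such polynomials, the set where $|f|\le\varepsilon\|f\|_{H^m(B)}$ has measure tending to zero with $\varepsilon$, uniformly in $f\neq0$, by compactness. Hence $\|f\|_{H^m(B)}\le C\|f\|_{L^2(G)}$. We obtain
$$\|v\|_x\le C\,(1+W^{1/2})\qquad\text{for all }x. \tag{6.4}$$

By (6.1) and (6.4),
$$\Big|\int v\,Lu_*\,dx\Big|\le C\sum_ia_{x_i}\|v\|_{x_i}\le\frac14W+C. \tag{6.5}$$
Thus (2.2) implies
$$S(t)+\frac34\int_0^tW\,ds\le S_0M+C\qquad\text{for }0\le t\le T_1.$$
We now fix $M=M(n,p,\Lambda)$ so large that this makes both inequalities in (6.3) strict. Then $T_1=1$.

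In the last step, we use the energy. By (6.5),
$$\frac14W-C\le E\le W+C.$$
By (6.3), $W\le C$ at some time in $[0,1/2]$. Since $\frac{dE}{dt}=-Y$, we get
$$\sup_{1/2\le t\le1}W+\int_{1/2}^1Y\,dt\le C.$$

By (6.1) and (6.2), the metric $g_*$ has bounded geometry, with bounds depending only on $n,p,\Lambda$. In view of (6.4), Proposition 1.4 applies on $[1/2,1]$. It gives
$$|\nabla^kv(\cdot,1)|\le C_k\,\rho^{-k}\qquad\text{for all }k\ge0.$$
By (5.4), $\rho$ is comparable to $r(\cdot,1)$. Together with (6.1) and (6.2), this proves (1.4) at $t=1$.

## 7. Existence and uniqueness for general normal metrics

Let $\mu$ satisfy (5.4). Put
$$R=r(0,1),\qquad\chi=(R^2+|x|^2)^{-d}.$$
Then $\int\chi\,d\mu<\infty$.

For $t\le1$ we have $r(x,t)\le R+|x|$. So on $B(x,r(x,t)/2)$, both $\chi$ and $r(\cdot,t)$ vary only by bounded factors. This ball has $\mu$-measure at least $ct$. Fubini's theorem therefore gives
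$$\int\chi\,r(x,t)^{-n}\,dx\le\frac Ct\int\chi\,d\mu.$$
Hence every solution satisfying (1.4) obeys
$$\int\chi\,|\nabla^mu|^2\,dx\le\frac Ct\qquad\text{for }0<t\le1. \tag{7.1}$$
If it has initial measure $\mu$, then (5.1) gives, for $\varphi\in C_c^\infty$,
$$\Big|\int\varphi\,e^{u(t)}\,dx-\int\varphi\,d\mu\Big|\le C_\varphi\sqrt t. \tag{7.2}$$

This yields a compactness property. Let $u_j$ be solutions with initial measures $\mu_j$, for which (1.4) and (5.4) hold with uniform constants. Suppose that the densities of $\mu_j$ converge in $L^1_{\rm loc}$ to the density of $\mu$, and that the latter is positive almost everywhere.

Then the radii $r_j(x,t)$ converge locally uniformly to $r(x,t)$. By (1.4) and (5.1), a subsequence of $u_j$ converges smoothly on compact subsets of $\mathbf R^n\times(0,\infty)$. The limit is a solution satisfying (1.4). It has initial measure $\mu$, because (7.2) is uniform in $j$.

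Applying this to the solutions of Section 6 with initial values $u_{0,j}$, we obtain the existence part of Theorem 1.2. The statement about bounded geometry follows from (1.4) by dilating coordinates at $x$ by $1/r(x,t)$.

For uniqueness we use a weighted version of the $H^{-1}$ method for nonlinear diffusion equations; see [5]. Let $u_1,u_2$ be two solutions which satisfy (1.4) and have initial measure $\mu$. For $0<t\le1$ put
$$z=u_1-u_2,\qquad V=\int_0^tz\,ds,\qquad J=\int\chi\,|\nabla^mV|^2\,dx.$$
The function $z$ is bounded, and (7.1) gives $J\le Ct$. Integrating (5.1) in time, we find
$$LV=-az,\qquad a=\int_0^1e^{su_1+(1-s)u_2}\,ds.$$
By (1.4), $a$ is comparable to $t\,r^{-n}$. By elliptic regularity, $V$ is smooth in $x$.

Integration by parts gives
$$\frac{dJ}{dt}=-2\int\chi\,az^2\,dx+2\int z\,\mathcal R\,dx,\qquad|\mathcal R|\le C\sum_{j=1}^m|\nabla^j\chi|\,|\nabla^{n-j}V|.$$
The lower bound in (5.4) implies $r(x,t)\le Ct^{1/d}(R+|x|)$. Hence
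$$|\nabla^j\chi|\le C\,t^{1/d}\,r^{-j}\,\chi\qquad\text{for }1\le j\le m.$$

On $B=B(x,r/8)$, we apply the interior $H^n$ estimate to $V$ minus a suitable polynomial of degree less than $m$. This gives
$$\sum_{j=1}^mr^{-2j}\int_B|\nabla^{n-j}V|^2\le C\int_{2B}\big(a^2z^2+r^{-n}|\nabla^mV|^2\big).$$
Summing over a cover with bounded overlap, we obtain
$$\int\frac{\mathcal R^2}{\chi a}\,dx\le C\,t^{2/d}\Big(\int\chi\,az^2\,dx+\frac Jt\Big).$$
All these integrals are finite, and the same bounds justify the integration by parts after cutting off at a large radius.

For $t$ below some $t_*>0$, Young's inequality now gives
$$\frac{dJ}{dt}\le C\,t^{2/d-1}\,J.$$
The coefficient is integrable and $J\to0$ as $t\to0$, so $J=0$ on $(0,t_*]$. Then $LV=0$, and hence $z=0$.

The number $t_*$ depends only on the constants in (1.4) and (5.4). These are unchanged under (5.2). Therefore $u_1=u_2$ for all $t>0$, and Theorem 1.2 is proved.

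## 8. Convergence

The measure $\nu=\alpha\delta_0$, where $\delta_0$ is the point mass at the origin, satisfies (1.3). With $c=0$ it gives
$$\mu_\alpha=|x|^{-n\alpha}\,dx.$$
This measure is invariant under rotations, and under (5.2) with $\tau=\lambda^{n(1-\alpha)}$. By uniqueness, the solution $g_\alpha$ has the same symmetries. Thus it is rotationally symmetric, and
$$g_\alpha(t)=t^{2/n}\,\delta_{1/\lambda}^*\,g_\alpha(1),\qquad\lambda=t^{1/(n(1-\alpha))}.$$
For $\alpha=0$ it is the Euclidean metric. Conversely, if $g_\alpha(1)$ is flat, then the solution is stationary. Then $|x|^{-n\alpha}$ is smooth and positive, which forces $\alpha=0$.

Now let $u$ be any solution in Theorem 1.2. For $\tau>0$, define $\lambda=\lambda(\tau)$ by
$$\mu(B(0,\lambda))=\tau\,\mu_\alpha(B(0,1)).$$
Then $\lambda\to\infty$ as $\tau\to\infty$. Let $u^\tau$ be the rescaled solution (5.2), with initial value $u_0^\tau$. The constants in (1.4) and (5.4), the bound on the mean oscillation, and $[u_0^\tau]_p$ do not depend on $\tau$.

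By dominated convergence,
$$\nabla u_0^\tau(x)=-n\int\frac{x-y/\lambda}{|x-y/\lambda|^2}\,d\nu(y)\longrightarrow-n\alpha\,\frac x{|x|^2}$$
in $L^1_{\rm loc}$. Hence $u_0^\tau$ minus its mean over the unit ball converges in $L^1_{\rm loc}$ to $-n\alpha\log|x|$ plus a constant. The exponentials of these functions are bounded in $L^p_{\rm loc}$, so they converge in $L^1_{\rm loc}$ as well. Our choice of $\lambda$ fixes the volume of the unit ball, and we conclude that
$$e^{u_0^\tau}\to|x|^{-n\alpha}\qquad\text{in }L^1_{\rm loc}.$$

By the compactness property in Section 7, every sequence $\tau_j\to\infty$ has a subsequence along which $u^{\tau_j}$ converges smoothly on compact sets. The limit satisfies (1.4) and has initial measure $\mu_\alpha$. By uniqueness it is the solution $g_\alpha$, so the whole family converges.

At time $1$, the metric defined by $u^\tau$ is $\tau^{-2/n}\delta_\lambda^*\,g(\tau)$. This proves Theorem 1.3.
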